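\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}\newcommand{\G}{\mathbb G}\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cC}{\mathcal C}
\newcommand{\sa}{\mathsf a}\newcommand{\su}{\mathsf u}\newcommand{\sC}{\mathsf C}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\Reg}{\operatorname{Reg}}
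\newcommand{\AJ}{\operatorname{AJ}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Log}{\operatorname{Log}}\newcommand{\N}{\operatorname{N}}

\begin{document}
\title{On the elliptic Stark conjecture at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the formula predicted by the Elliptic Stark Conjecture in weights $(k,1,1)$, under a Heegner hypothesis, when the two forms of weight one are theta series of an imaginary quadratic field in which $p$ is inert. The formula was known only for split $p$, even when $k=2$. The proof takes place on the supersingular locus of the modular curve and uses no factorisation of $p$-adic $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}

At classical points outside its range of interpolation, a $p$-adic $L$-function tends to compute a $p$-adic regulator. Leopoldt's formula produces circular units in this way, Katz's formula elliptic units, and the formula of \cite{BDP} Heegner cycles. For the triple product $p$-adic $L$-function of Darmon and Rotger \cite{DR}, the expected formula at weights $(2,1,1)$ is the Elliptic Stark Conjecture of Darmon, Lauder and Rotger \cite{DLR}. Gatti and Guitart extended it to weights $(k,1,1)$ in \cite[Conjecture 2.9]{GG}. When $L(f\otimes g\otimes h,s)$ has a double zero at the centre, it predicts that for suitable test vectors
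\begin{equation}\label{conj}
\mathcal L_p^g(\breve{\bf f},\breve{\bf g},\breve{\bf h})(k,1,1)=\frac{\Reg(f,g_\alpha,h)}{\mathfrak g(\chi_f)\log u_{g_\alpha}}.
\end{equation}
Here $\Reg$ is a $2\times2$ determinant of $p$-adic Abel--Jacobi images of cycles, $\mathfrak g(\chi_f)$ is a Gauss sum, and $u_{g_\alpha}$ is a Stark unit.

For theta series $g,h$ of one imaginary quadratic field $K$, the formula has been proved when $p$ \emph{splits} in $K$. This is due to \cite{DLR} and \cite{CR} for $k=2$, and to \cite[Theorem 3.2]{GG} for general $k$, with a constant in a quadratic extension of the coefficient field $L$. The rank one analogue in \cite{DH} also needs $p$ split. These proofs use that the Hida family through $g_\alpha$ consists of theta series, so that the $p$-adic $L$-function factors. For inert $p$ that family has no complex multiplication and the regulator is not a product. The results we know of at inert primes concern other quantities: a non-zero central value in \cite{GR}, and diagonal classes at a prime of multiplicative reduction in \cite{BSV}.

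The purpose of this article is to settle the inert case. Theorem \ref{main} states that, for all test vectors,
\[
\mathcal L_p^g(\breve{\bf f},\breve{\bf g},\breve{\bf h})(k,1,1)=\lambda\,
\frac{\AJ(\Delta_1)\AJ(\Delta_2)-\chi_f(p)\AJ(\sigma\Delta_1)\AJ(\sigma\Delta_2)}{\mathfrak g(\chi_f)\,(\log u_\psi-\log\sigma u_\psi)}.
\]
The $\Delta_i$ are Heegner cycles, $u_\psi$ is an elliptic unit, $\sigma$ is the Frobenius at $p$, and $\lambda$ is a non-zero trilinear form in the test vectors with values in $L$ itself. The level of $f$ need not be squarefree, and the ramification of $g$ and $h$ away from $p$ is arbitrary. Read as a formula for iterated integrals, the theorem also holds for non-ordinary $f$. For elliptic curves without complex multiplication it gives both parts of the conjecture in this setting (Corollary \ref{cor}). We keep a Heegner hypothesis, as \cite{GG} does. Cycles on Shimura curves are not treated, and the conjecture for general $g$ and $h$ remains open.

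The conjecture and the result are stated in \S\ref{s2}, and \S\ref{s3} collects tools. In \S\ref{s4} we write the projection to the eigenspace of $g_\alpha$ as a residue against a section $\sa$ on the supersingular discs. The $p$-depletion of $\sa$ turns out to be the anticyclotomic derivative of a theta series, up to a constant $t$. In \S\ref{s5} we form a generating series of $p$-adic Green's functions of CM points. Pushing them forward along the Gross--Hopkins period map identifies its $p$-depletion with that of a bracket of $h$ and $\sa$, and its residue against $f$ gives the regulator. In \S\ref{s6} the same computation, with $f$ replaced by a constant, shows that $1/t$ is the logarithm of the Stark unit.

Several ideas are borrowed. The gluing lemma is a form of the argument of Buzzard and Taylor \cite{BT}. The splitting of isogenies into linear and antilinear parts is that of Gross and Zagier \cite{GZ}, and local heights at non-split $p$ were studied through $U_p$ by Disegni \cite{Di}. First order deformations in weight one are compared with special values in \cite{DPV,Da}. The appearance of the Stark unit in the Eisenstein part of a theta identity has analogues modulo $p$ in \cite{DHRV,Zh} and over $\C$ in \cite{Vi}.

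\medskip
{\bf Notations.} The prime $p$ is odd, and $\overline\Q$ is embedded in $\C$ and in $\C_p$. We write $\log$ for Iwasawa's logarithm and $\sigma$ for the arithmetic Frobenius of $\Q_p^{\rm ur}$. It acts on points, cycles and units, never on their coefficients in $L$. We write $a\sim b$ if $a=cb$ with $c\in L^\times$. The ring of finite adeles away from $p$ is $\A$, with maximal order $\hat\Z$, and $\K=K\otimes\A$, $\G=\mathrm{GL}_2(\A)$. Invariance under $\G$ is understood up to the evident power of $|\det|$. A character of $K$ is read on ideals, ideles or $G_K$, with primes corresponding to uniformisers and to arithmetic Frobenius elements; its conjugate is marked by a prime. The complex conjugate of a newform $\phi$ is $\phi^*$, and $d=q\,\frac{d}{dq}$.

\section{The conjecture at an inert prime}\label{s2}

We describe the left side of \eqref{conj} in \S\ref{s21} and the right side in \S\ref{s22}. The main result follows in \S\ref{s23}.

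\subsection{The value at $(k,1,1)$}\label{s21}
Let $f=\sum a_nq^n\in S_k(N,\chi_f)$ be a newform of weight $k=2r+2$. Let $K$ be an imaginary quadratic field, with discriminant $-D_K$ and character $\chi_K$. Let $g=\theta(\psi_g)$ and $h=\theta(\psi_h)$ be theta series of finite order characters of $K$, with $\chi_f\chi_g\chi_h=1$. Put
\[
\psi_1=\psi_g\psi_h,\qquad\psi_2=\psi_g\psi_h',\qquad\psi=\psi_g/\psi_g'.
\]

\begin{assumption}\label{ass}
\begin{enumerate}
\item The prime $p$ is inert in $K$ and does not divide $NN_gN_h$.
\item The form $g$ is cuspidal, and is not a theta series of a real quadratic field in which $p$ splits.
\item Every prime at which $f$ is a discrete series splits in $K$.
\end{enumerate}
\end{assumption}

By (1), the roots of the Hecke polynomial of $g$ at $p$ satisfy $\beta_g=-\alpha_g$. Thus (2) is Hypothesis C$'$ of \cite{DLR}, under which the conjecture is stated. Condition (3) holds if all primes dividing $N$ split. Let $L$ be a number field containing the $a_n$, the values of $\psi_g$ and $\psi_h$, and $\gamma=1/\beta_g$. Note that $\gamma^2=-\chi_g(p)^{-1}$.

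Let $\Pi_f,\Pi_g,\Pi_h$ be the irreducible representations of $\G$ generated by $f,g,h$ among adelic modular forms of level prime to $p$. They have $L$-structures, and their elements are the \emph{test vectors}. A test vector is \emph{classical of level $M$} if it is a form on $\Gamma_1(M)$. Let $\langle\,,\rangle$ be the invariant pairing on $\Pi_g\times\Pi_{g^*}$ with $\langle g,g^*\rangle=1$.

Write $U,V$ for the usual operators at $p$, and $\phi^{[p]}=\phi-VU\phi$. On $p$-adic cusp forms of weight one, let $e_\pm$ be the ordinary projector followed by the projection to the generalised eigenspace where the good Hecke operators act as on $g^*$ and $U$ acts as $\pm\gamma$. By Bella\"iche--Dimitrov (\cite{BD}, \cite[\S1]{DLR}), condition (2) implies that this space is classical at every tame level. Hence $e_\pm\phi=(1\pm\gamma V)\phi_\pm$ with $\phi_\pm\in\Pi_{g^*}$. Put
\[
\Lambda_\pm(\breve g,\phi)=\langle\breve g,\phi_\pm\rangle,\qquad
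I_\pm(\breve f,\breve g,\breve h)=\Lambda_\pm\big(\breve g,\;d^{-k/2}\breve f^{[p]}\cdot\breve h\big).
\]
The invariant trilinear form $I_+$ is the $p$-adic iterated integral attached to $g_\alpha$. For ordinary $f$, its values on classical test vectors are the values $\mathcal L_p^g(\breve{\bf f},\breve{\bf g},\breve{\bf h})(k,1,1)$, by the construction of that function (\cite[\S4]{DR}, \cite[\S2]{DLR}).

\subsection{Heegner cycles and the Stark unit}\label{s22}
We use the model of $X_1(N)$ classifying embeddings $\mu_N\hookrightarrow A$. A \emph{CM point} will always have multiplication by an order of $K$ of conductor prime to $p$. It is defined over $\Q_p^{\rm ur}$ and has supersingular reduction.

Let $\Delta_x$ be the Heegner cycle above a CM point $x$ in the Kuga--Sato variety $W_{k-2}$. For $k=2$ it is $x-\infty$. In general it is scaled as if built from the graph of $\sqrt{-D_K}$. Extend $x\mapsto\Delta_x$ linearly, and put $\AJ(\Delta)=\AJ_p(\Delta)(\omega_f)$. A \emph{Heegner cycle of character $\psi_i$} is a cycle $\Delta_x$, where $x$ is an $L$-linear combination of CM points on which $G_K$ acts by $\psi_i$ and the diamond operators act by $\chi_f$.

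Let $e\in V_g$ and $e'\in V_h$ be eigenvectors of $G_K$ with characters $\psi_g$ and $\psi_h$. Heegner cycles $\Delta_1,\Delta_2$ of characters $\psi_1,\psi_2$ define $G_\Q$-homomorphisms on the two summands of $V_g\otimes V_h=V_{\psi_1}\oplus V_{\psi_2}$, by $e\otimes e'\mapsto\Delta_1$ and $e\otimes\sigma e'\mapsto\Delta_2$. The eigenlines of $\sigma$ in $V_g$ are spanned by $e\pm\alpha_g^{-1}\sigma e$. For either line, the determinant that defines the regulator in \cite{DLR,GG} is
\[
\Reg(\Delta_1,\Delta_2)=\AJ(\Delta_1)\AJ(\Delta_2)-\chi_f(p)\AJ(\sigma\Delta_1)\AJ(\sigma\Delta_2).
\]

Similarly, let $u_\psi$ span the $\psi$-eigenspace of $\cO_H^\times\otimes L$, where $H$ is the ring class field cut out by $\psi$. Then
\[
\log u_{g_\alpha}\sim\log u_\psi-\log\sigma u_\psi .
\]
We have $\sigma u_\psi\ne u_\psi$. This is clear if $\psi\neq\psi'$. Otherwise $u_\psi$ is a unit of a real quadratic field from which $g$ is induced, and $p$ is inert in that field by (2). So $\log u_{g_\alpha}\ne0$, by the Baker--Brumer theorem.

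\subsection{The main result}\label{s23}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, there exist Heegner cycles $\Delta_1,\Delta_2$ of characters $\psi_1,\psi_2$, and a non-zero invariant trilinear form $\lambda$ on $\Pi_f\times\Pi_g\times\Pi_h$ defined over $L$, such that
\[
I_+(\breve f,\breve g,\breve h)=\lambda(\breve f,\breve g,\breve h)\,\frac{\Reg(\Delta_1,\Delta_2)}{\mathfrak g(\chi_f)\log u_{g_\alpha}}
\]
for all test vectors. The regulator of any pair of Heegner cycles of these characters lies in $L\cdot\Reg(\Delta_1,\Delta_2)$. If $\gcd(N,N_g,N_h)=1$, then $\lambda$ is non-zero on classical test vectors of level $\operatorname{lcm}(N,N_g,N_h)$.
\end{theorem}

\begin{remark}
As in the split case \cite[\S3.2]{GG}, this gives \eqref{conj} whenever the $\psi_i$-components of the Chow group are lines spanned by Heegner cycles. That is expected in analytic rank two, but is not known in general for $k>2$.
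\end{remark}

\begin{corollary}\label{cor}
Suppose also that $f$ corresponds to an elliptic curve $E/\Q$ without complex multiplication. If $L(f\otimes g\otimes h,s)$ vanishes to order $2$ at $s=1$, then $\Hom_{G_\Q}(V_g\otimes V_h,E(\overline\Q)\otimes L)$ has dimension $2$, and $I_+$ takes the value on the right of \eqref{conj}. Otherwise, and in particular if this dimension exceeds $2$, the form $I_+$ vanishes identically.
\end{corollary}

\begin{proof}
The $L$-function is the product of the two functions $L(E/K,\psi_i,s)$, each of sign $-1$ by (3). By the Gross--Zagier formula of \cite{YZZ}, the $i$-th factor has a simple zero if and only if some Heegner point of character $\psi_i$ has non-zero image in $E$. Its conductor may be taken prime to $p$, since the spherical vector at $p$ is a test vector. In that case the point spans the $\psi_i$-component of the Mordell--Weil group \cite{Ne}. Now apply Theorem \ref{main}.
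\end{proof}

\section{Modular forms on the supersingular locus}\label{s3}

This section recalls the geometry that we use and proves four lemmas. Lemmas \ref{glue} and \ref{kernel} are designed to fit together: the second provides more overconvergence than the first requires, because $p\geq3$.

\subsection{Annuli and residues}
Let $X$ be a modular curve of level prime to $p$ over $\C_p$. Small levels are treated as stacks: local arguments take place on a fine cover, where a point stands for the sum of its translates by the automorphisms of its reduction.

Let $v(A)$ be the valuation of the Hasse invariant, truncated at $p/(p+1)$. The supersingular locus $\cS=\{v>0\}$ is a union of open discs. If $v(A)<p/(p+1)$, then $A$ has a canonical subgroup $C$. We recall the following facts from \cite{Ka,Bu}.
\begin{itemize}
\item If $D\subset A[p]$ is not canonical, then $v(A/D)=v(A)/p$ and $A[p]/D$ is canonical.
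\item If $v(A)\leq1/(p+1)$, then $v(A/C)=pv(A)$.
\item If $1/(p+1)<v(A)<p/(p+1)$, then $v(A/C)=1-v(A)$ and $A[p]/C$ is canonical.
\end{itemize}

In weight $w$, let $M_w,S_w$ be the classical forms and cusp forms, and $M_w^\dagger,S_w^\dagger$ the overconvergent ones. Let $\cD_w$ be the analytic sections on $\cS$, and $\cA_w$ the germs of sections on the annuli $\{0<v<\epsilon\}$. All these spaces embed in $\cA_w$, and $\cD_w\cap M_w^\dagger=M_w$. Unless a level is specified, we take the union over all adelic levels prime to $p$, so that $\G$ acts.

Let $\Res\colon\cA_2\to\C_p$ be the sum of the annular residues, divided by the degree of $X$ over $X(1)$. It is invariant, and it kills $\cD_2$ and $S_2^\dagger$. The operators $U,V$ act on $\cA_w$ and commute with $\G$, and $T_p=U+p^{w-1}\langle p\rangle V$ preserves $\cD_w$. The operator $V$ is multiplicative, and
\begin{equation}\label{UV}
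UV=1,\qquad U(V\phi\cdot\phi')=\phi\cdot U\phi',\qquad\Res\circ U=\Res\circ V=\Res.
\end{equation}
The Rankin--Cohen bracket from weights $(1,1)$ to weight $k$ is
\[
[\phi,\phi']=\sum_j(-1)^j\tbinom rj^2\,d^{r-j}\phi\cdot d^j\phi'.
\]
It is an algebraic bidifferential operator compatible with isogenies, so
\begin{equation}\label{RC}
U[V\phi,\phi']=p^r[\phi,U\phi'],\qquad U[\phi,V\phi']=p^r[U\phi,\phi'],\qquad[V\phi,\phi']^{[p]}=[V\phi,\phi'^{[p]}].
\end{equation}

\begin{lemma}\label{dual}
Fix the level. A continuous functional on $S_1^\dagger$ that kills $S_1$ has the form $\phi\mapsto\Res(\sa\phi)$, with $\sa\in\cD_1$ unique modulo $M_1$. An element of $\cA_1$ orthogonal to $S_1^\dagger$ lies in $M_1^\dagger$.
\end{lemma}

\begin{proof}
Cover $X$ by $\cS$ and a strict neighbourhood of the ordinary locus. By Serre duality, $\Res$ identifies $\cA_1/(\cD_1+M_1^\dagger)$ and $\cA_1/(\cD_1+S_1^\dagger)$ with the duals of $S_1$ and $M_1$. Laurent expansions identify $\cD_1$ with the dual of $\cA_1/\cD_1$. The map $S_1^\dagger/S_1\to\cA_1/\cD_1$ is a continuous injection of finite codimension between spaces of compact type, hence a complemented embedding. This proves the first claim. An element orthogonal to $S_1^\dagger$ is orthogonal to $S_1$, so it lies in $\cD_1+M_1^\dagger$, and the uniqueness gives the second claim.
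\end{proof}

For an isogeny $\pi\colon A\to A'$ that is injective on the level structure, put
\[
(\pi^*\phi)(A,\omega)=\deg(\pi)^{-w/2}\phi\big(A',(\pi^*)^{-1}\omega\big).
\]
Then $[p]^*=\langle p\rangle$. Write $\pi_D\colon A\to A/D$ and $\su=\sum_{D\neq C}\pi_D^*$. One has $U=p^{w/2-1}\su$ and $\pi_C^*=p^{w/2}\langle p\rangle V$.

\begin{lemma}\label{glue}
Let $\zeta$ be a section of weight $w$ on $\{0<v<\rho\}$, with $\rho>1/(p+1)$ and $\zeta^{[p]}=0$. Then $U\zeta\in\cD_w$. If $\zeta\in\cD_w$, then $\pi_D^*\zeta=p^{-w/2}U\zeta$ for all $A\in\cS$ and all $D$.
\end{lemma}

\begin{proof}
We may assume $\rho<p/(p+1)$. Above each disc, the pairs $(A,D)$ with $A[p]/D$ canonical and $0<v(A/D)<\rho$ form an annulus $Y$, on which $\pi_D^*\zeta$ is defined. The relation $\zeta=VU\zeta$ says that $\pi_D^*\zeta=p^{-w/2}U\zeta$ for the $p$ non-canonical subgroups when $v(A)$ is small. This persists for $v(A)<p/(p+1)$.

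Over the disc $\{v>1-\rho\}$, the annulus $Y$ contains all $p+1$ subgroups and is a connected finite cover. So the characteristic polynomial of $\pi_D^*\zeta$ is a power of an irreducible polynomial. The exponent divides $p+1$ and is at least $p$, so it equals $p+1$. Thus $\pi_D^*\zeta$ descends to that disc and extends $p^{-w/2}U\zeta$. The last claim follows by analytic continuation along the supersingular annuli of $X_0(p)$.
\end{proof}

\subsection{The period map}
On the disc above $\bar A$, de Rham cohomology is identified with $H(\bar A)=H^1_{\rm cris}(\bar A)\otimes\C_p$. The Hodge line defines a map from the disc to the projective line of $H(\bar A)$. By \cite{GH} this map is \'etale and surjective, it pulls $\cO(-1)$ back to the Hodge bundle, and two points have the same image exactly when some $p^j$ lifts to an isogeny between them. Every isogeny of degree $p^{2j}$ in $\cS$ reduces to $p^j$ up to isomorphism. Descent therefore gives:
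\begin{equation}\label{descent}
\parbox{0.85\textwidth}{If $\Phi\in\cD_w$ and $\pi^*\Phi=\langle p\rangle\Phi$ for all $\pi$ of degree $p^2$, then on each disc $\Phi$ is a homogeneous polynomial of degree $-w$ on $H(\bar A)$. In particular $\Phi=0$ if $w>0$.}
\end{equation}
Let $\cP$ be the space of these sections in weight $-2r$ and level $\Gamma_1(N)$. It is a space of automorphic forms on the definite quaternion algebra of discriminant $p$. Its Hecke eigensystems are Eisenstein or belong to cusp forms new at $p$.

Locally, a section $\Phi$ of weight $-2r$ is a homogeneous function of degree $2r$ of $\xi\in H(\bar A)$. In a coordinate $\xi=\omega+s\eta$ with $\langle\omega,\eta\rangle=1$, Bol's operator $d^{k-1}$ is $\pm\partial_s^{k-1}$. At a CM point $x$, take a $K$-eigenbasis $\omega_x,\eta_x$ with $\omega_x$ holomorphic and $\langle\omega_x,\eta_x\rangle=1$. Let $\Phi\{x\}$ be the coefficient of $s^r$ in $\Phi(\omega_x+s\eta_x)$. It does not depend on the basis, and $(\pi^*\Phi)\{x\}=\Phi\{\pi x\}$.

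\subsection{Coleman primitives and a kernel}
Fix the level $\Gamma_1(N)$ and a nebentypus $\chi$. For $p\nmid m$, put $T_m=m^r\sum_{\deg\pi=m}\pi^*$ in weights $k$ and $-2r$. In weight $k$, put also $T_{mp^n}=T_mU^n$.

For $\rho<p/(p+1)$, let $S(\rho)$ be the Banach space of cusp forms of weight $k$ on $\{v\leq\rho\}$. For $\rho>0$, let $S^0(\rho)$ be the subspace, closed of finite codimension, of forms having a primitive under $d^{k-1}$ on each annulus. By Coleman \cite{Co1,Co2}, the de Rham class of $\Omega\in S^0(\rho)$ comes from the parabolic cohomology of $X_1(N)$, and $\Omega$ has a canonical primitive $\int\Omega$, analytic on $\{0<v<\rho\}$. For $k=2$ we fix the constant by asking that the values at the cusps $\langle n\rangle\infty$ have sum zero. The map $\int$ commutes with $T_m$ for $p\nmid m$, with $\su$ and with $\pi_C^*$. It is continuous by the open mapping theorem, since the cohomology is finite-dimensional.

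The primitives $F=\int f$ and $F^*=\int f^*$ lie in $\cD_{-2r}$, and
\[
F^{[p]}=(1-a_pp^{1-k}V+\chi_f(p)p^{1-k}V^2)F
\]
is the overconvergent cusp form $d^{1-k}f^{[p]}$. For $k=2$, the function $F$ vanishes at all cusps by the Manin--Drinfeld theorem. By \cite[\S3]{BDP}, and \cite[\S7]{AI} for supersingular points,
\begin{equation}\label{AJ}
\AJ(\Delta_x)=c\,\sqrt{-D_K}^{\,r}F\{x\},\qquad\text{with $c\in\Q^\times$ independent of $x$.}
\end{equation}

\begin{lemma}\label{inv}
The operator $1-\chi(p)^{-1}\su^2$ is invertible on $S^0(\rho)$.
\end{lemma}

\begin{proof}
As $U$ is compact, it is enough to prove injectivity. Suppose $U^2\Omega=\chi(p)p^{k-2}\Omega$. On parabolic cohomology the eigenvalues of $U$ have complex absolute value $p^{(k-1)/2}$, so the class of $\Omega$ is zero. Thus $\Omega$ lies in the image of $d^{k-1}$, where $U$ has slopes at least $k-1>r$. Hence $\Omega=0$.
\end{proof}

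For a functional $\mu$, put $\cK(\mu,\Omega)=\sum_{m\geq1}\mu(T_m\Omega)q^m$.

\begin{lemma}\label{kernel}
Let $\Omega\in S(\rho_0)$ and $\rho_1+\rho_2<\rho_0$. Let $\mu_i$ be a continuous functional on $S(\rho_i)$ for $i=1,2$. Then $\cK(\mu_1,\Omega)\in S(\rho_2)$, and
$\mu_2(\cK(\mu_1,\Omega))=\mu_1(\cK(\mu_2,\Omega))$.
\end{lemma}

\begin{proof}
Pull back to a fine level if necessary. Katz \cite[\S2.6]{Ka} gives an orthonormal basis $(e_i)$ of $S(0)$ and integers $d_i\to\infty$ such that $(p^{\rho d_i}e_i)$ is an orthonormal basis of $S(\rho)$. The forms $T_m\Omega$ are bounded in $S(\rho_0)$. Indeed $T_m$ has norm at most $1$ for $p\nmid m$, while $U$ is compact and does not increase the norm of $q$-expansions. Write $T_m\Omega=\sum_ic_i(m)e_i$, so that $|c_i(m)|\ll|p|^{\rho_0d_i}$.

The series $Z=\sum_m(T_m\Omega)(q_1)\,q_2^m$ is symmetric, since $a_n(T_m\Omega)=a_1(T_nT_m\Omega)$. Modulo a power of $p$, all the $T_m\Omega$ lie in the span of finitely many $e_i$. So on these forms the $i$-th coordinate is a uniform limit of finite combinations of Fourier coefficients. By symmetry, $\sum_mc_i(m)q^m$ is then a uniform limit of combinations of the $T_n\Omega$, and lies in $S(0)$. Therefore $Z=\sum c_{ij}\,e_i\otimes e_j$ with $|c_{ij}|\ll|p|^{\rho_0d_i}$.

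Since $c_{ij}=c_{ji}$, we get $|c_{ij}|\ll|p|^{\rho_0\max(d_i,d_j)}$. Hence $Z$ converges in $S(\rho_1)\hat\otimes S(\rho_2)$. Apply $\mu_1\otimes1$ and $\mu_1\otimes\mu_2$.
\end{proof}

\section{The derivative of a theta series}\label{s4}

Here we express the functionals $\Lambda_\pm$ as residues against sections on $\cS$. We compute the $p$-depletions of these sections and deduce a residue formula for $I_++I_-$.

\subsection{Kirillov models}
The components of the adelic modular curve are indexed by $a\in\hat\Z^\times$. A vector of $\Pi_g$ with Kirillov function $W$ on $\A^\times$ has, on the component $a$, the expansion
\[
\sum_{n\in\Z_{(p)},\,n>0}W(an)\,a_{p^{v_p(n)}}(g)\,q^n.
\]
The same holds for $\Pi_h$, apart from a constant term if $h$ is Eisenstein. The operator $V$ replaces $v_p(n)$ by $v_p(n)-1$. By \cite{JL}, the Kirillov functions of $\Pi_g$ are the functions
\begin{equation}\label{Kir}
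W_\phi(n)=\int_{\K^\times}\psi_g(z)\,\phi(z,n/\N z)\,dz,\qquad\phi\in C_c^\infty(\K\times\A^\times).
\end{equation}
The map $\phi\mapsto W_\phi$ identifies $\Pi_g$ with the $\psi_g$-coinvariants of the Weil representation. We take Haar measures that give rational volumes to compact open sets.

Let $\iota$ be multiplication by $\chi_K\circ\det$. It anticommutes with $U$, with $V$, and with $T_\ell$ for inert $\ell$. It preserves $\Pi_g,\Pi_{g^*},\Pi_h$, where it multiplies $W(n)$ by $\chi_K(n)$. The pairing $\langle\,,\rangle$ is a product of normalised local integrals $\int W(n)W^*(-n)\,d^\times n$, and $\chi_K$ is odd. So $\langle\iota\breve g,\iota\phi\rangle=-\langle\breve g,\phi\rangle$, and
\begin{equation}\label{parity}
\Lambda_\pm(\iota\breve g,\iota\phi)=-\Lambda_\mp(\breve g,\phi).
\end{equation}

\subsection{Continuation to the supersingular discs}

\begin{proposition}\label{P1}
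There are a $\G$-stable subspace $\cE\subset\cD_1$ containing $\Pi_g$, and an isomorphism $\sa\mapsto\breve g_\sa$ from $\cE/\Pi_g$ to $\Pi_g$, with the following properties.
\begin{enumerate}
\item $\Res(\sa\phi)=(\Lambda_+-\Lambda_-)(\breve g_\sa,\phi)$ for all $\phi\in S_1^\dagger$.
\item For good $\ell$ there is a scalar $b_\ell$ with $(T_\ell-a_\ell(g))\sa=b_\ell\,\breve g_\sa$ whenever $\sa$ is spherical at $\ell$. It vanishes if $\ell$ is inert. Also $T_p\sa=0$.
\item $\sa^{[p]}=(1+\chi_g(p)V^2)\sa$ lies in $S_1^\dagger$, and is non-zero if $\breve g_\sa\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in\Pi_{g^*}$ we have $\phi_\pm=\phi/2$, so $\Lambda_+-\Lambda_-$ kills $S_1$. It is non-zero on $V\Pi_{g^*}$. Lemma \ref{dual} thus gives an equivariant injection $\Pi_g\to\cD_1/M_1$. Let $\cE$ be the generalised $g$-eigenspace in the preimage of its image. This proves (1).

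By \eqref{UV} and $\gamma^2=-\chi_g(p)^{-1}$, both $T_p\sa=(U+\chi_g(p)V)\sa$ and $(1+\chi_g(p)V^2)\sa$ are orthogonal to $S_1^\dagger$. Hence they lie in $M_1^\dagger$, and $T_p\sa\in\Pi_g$. By Schur's lemma, $T_p$ and $T_\ell-a_\ell(g)$ induce scalars $b_p$ and $b_\ell$ from $\cE/\Pi_g$ to $\Pi_g$. By \eqref{parity}, $\breve g_{\iota\sa}=\iota\breve g_\sa$. If $\ell$ is inert, and in particular if $\ell=p$, then $T_\ell$ anticommutes with $\iota$, so $b_\ell=-b_\ell$. This proves (2) and the formula for $\sa^{[p]}$, which is cuspidal because $U$ kills it.

Suppose $\sa^{[p]}=0$. Lemma \ref{glue} applies to $\sa$, and then to $U\sa=-\chi_g(p)V\sa$. It shows that $\pi^*\sa$ is the same for all $\pi$ of degree $p^2$, including $[p]$. By \eqref{descent}, $\sa=0$.
\end{proof}

Let $\Log\colon\K^\times\to K_p$ be the homomorphism that factors through ideals and extends $\log$ on the $p$-units $\cO_{K,(p)}^\times$. Put $\kappa=\Log-\sigma\Log$, so that $\kappa(\beta)=\log(\beta/\bar\beta)$ for such units $\beta$. It spans the anticyclotomic additive characters of $K$. Put $R=\C_p[\varepsilon]/(\varepsilon^2)$ and $\tilde\psi_g=\psi_g(1+\varepsilon\kappa)$. For $R$-valued $\phi$, let $W_\phi+\varepsilon W'_\phi$ be the integral \eqref{Kir} with $\tilde\psi_g$ in place of $\psi_g$.

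\begin{proposition}\label{P2}
There is $t\in\C_p^\times$ with the following property. For every $\phi$ there is $\sa\in\cE$ such that $\breve g_\sa$ has Kirillov function $W_\phi$, and $\sa^{[p]}$ has the expansions
\[
t\sum_{n\in\Z_{(p)}^\times,\,n>0}W'_\phi(an)\,q^n.
\]
\end{proposition}

\begin{proof}
Let $g_0$ be $g$ with its Euler factors at $N_g$ removed. Choose a lift $\sa_0$ of $g_0$ on some $\Gamma_1(M)$, depleted at the same primes, with $a_1(\sa_0^{[p]})=0$. Then $g_0^{[p]}+\varepsilon\sa_0^{[p]}$ is a normalised $p$-adic eigenform over $R$, with eigenvalues $a_\ell(g)+\varepsilon b_\ell$.

Since $V_g$ is irreducible, these eigenvalues are the traces of a deformation of $V_g$ with determinant $\chi_g$. The traces vanish at inert primes, so the deformation is isomorphic to its twist by $\chi_K$. It is therefore induced from a character $\psi_g(1+\varepsilon\kappa_0)$. The determinant forces $\kappa_0$ to be anticyclotomic, so $\kappa_0=t\kappa$. Proposition \ref{P1}(3) gives $t\ne0$. This proves the claim for one $\phi_0$ with $W_{\phi_0}\neq0$.

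The series $\sum_n(W_\phi+\varepsilon W_\phi')(an)q^n$ is the theta lift of $\tilde\psi_g$, with test function $\tilde\psi_g^{-1}1_{\cO_{K_p}^\times}$ at $p$. It is a $p$-adic limit of classical theta lifts, so it is a $p$-adic modular form depending $R[\G]$-linearly on $\phi$. It depends only on the class of $\phi$ in the $\tilde\psi_g$-coinvariants. Modulo $\varepsilon$ these coinvariants are the irreducible module $\Pi_g$, so they are generated by $\phi_0$. Finally, the forms $\breve g_\sa^{[p]}+\varepsilon t^{-1}\sa^{[p]}$ with $\sa\in\cE$ make up an $R[\G]$-module. It contains the lift of $\phi_0$, hence the lift of every $\phi$.
\end{proof}

\subsection{The Euler factor}

\begin{proposition}\label{P3}
There is $c\in L^\times$ such that, for all $\sa\in\cE$ and $\breve h\in\Pi_h$,
\[
(I_++I_-)(f,\breve g_\sa,\breve h)=c\,\Res\big(VF\cdot[V\breve h,\sa]\big).
\]
\end{proposition}

\begin{proof}
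The adjoint of the differential operator $\phi\mapsto F^{[p]}[\breve h,\phi]$ sends $1$ to the overconvergent cusp form
\[
\phi_1=\sum_j\tbinom rj^2d^j\big(F^{[p]}\,d^{r-j}\breve h\big).
\]
The ordinary projector kills the image of $d$, so $\phi_1$ and $(-1)^rd^{-k/2}f^{[p]}\cdot\breve h$ have the same ordinary projection. Hence
\[
\Res\big(F^{[p]}[\breve h,V\sa]\big)=\Res(\sa\cdot U\phi_1)=(-1)^r\gamma\,(I_++I_-)(f,\breve g_\sa,\breve h).
\]

In the rest of the proof the characters are evaluated at $p$. Put $\tau_{ijl}=\Res(V^iF\cdot[V^j\breve h,V^l\sa])$. We have $U\breve h=-\chi_hV\breve h$ and $U\sa=-\chi_gV\sa$. So \eqref{UV} and \eqref{RC} give
\[
\tau_{110}=-\chi_gp^r\tau_{001},\quad\tau_{101}=-\chi_hp^r\tau_{010},\quad\tau_{210}=-\chi_gp^r\tau_{101},\quad\tau_{201}=-\chi_hp^r\tau_{110}.
\]
Next, $\Res(F^{[p]}[V\breve h,\sa^{[p]}])=0$ by the residue theorem, and $\Res(F^{[p]}[V\breve h,V^2\sa])=0$ because $UF^{[p]}=0$. Thus $\Res(F^{[p]}[V\breve h,\sa])=0$. As $\chi_f\chi_g\chi_h=1$, this reads
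\[
(1+p^{-1})\tau_{010}=a_pp^{1-k}\tau_{110}.
\]
Substituting,
\[
\Res\big(F^{[p]}[\breve h,V\sa]\big)=\tau_{001}-a_pp^{1-k}\tau_{101}+\chi_fp^{1-k}\tau_{201}
=-\frac{(1+p^{-1})^2-\chi_f^{-1}a_p^2p^{-k}}{\chi_g\,p^r\,(1+p^{-1})}\;\tau_{110}.
\]
The numerator is non-zero by Deligne's bound.
\end{proof}

\section{A generating series of Green's functions}\label{s5}

We now attach an overconvergent form $\cK$ to a pair of CM divisors, and compute it in two ways. The data are a level $N$, a weight $k$, a character $\chi$, and combinations $x=\sum c_ix_i$ and $y=\sum c_j'y_j$ of CM points on $X_1(N)$. We assume $\langle n\rangle x=\chi(n)^{-1}x$ and $\langle n\rangle y=\chi(n)y$. In \S\ref{s6} the construction is used with $\chi=\chi_f^{-1}$, and also with $N=1$, $k=2$.

\subsection{The trace along the period map}
On the disc of $x_i$, put
\[
\mathsf e_i(\xi)=\langle\omega_{x_i},\xi\rangle^r\langle\xi,\eta_{x_i}\rangle^r,\qquad\Phi_i(\xi)=\mathsf e_i(\xi)\log\langle\omega_{x_i},\xi\rangle,
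\]
and extend both by zero to the other discs. We assume that \emph{$x$ reduces to zero}, meaning that $\sum c_i\mathsf e_i=0$ in $\cP$.

By Riemann--Roch there is a meromorphic cusp form $\Omega$, of weight $k$ and character $\chi$, whose only poles are the $x_i$, with the polar parts of $c_i\,d^{k-1}\Phi_i$. It lies in $S^0(\rho)$ for all $\rho<p/(p+1)$. Its primitive $G=\int\Omega$ extends to each disc as $\sum c_i\mathsf e_i\log(T-T(x_i))$ plus an analytic section, where $T$ is a coordinate on the disc. Using Lemma \ref{inv}, put
\[
\Omega'=(1-\chi(p)^{-1}\su^2)^{-1}\Omega,\qquad\Gamma=\textstyle\int\Omega',
\]
so that $\Gamma=G+\chi(p)^{-1}\su^2\Gamma$.

\begin{proposition}\label{trace}
There is $\sC\in\cP$ such that, on the curves without a canonical subgroup and for any subgroup $D_0$ of order $p$,
\[
\sum_D\pi_D^*\Gamma=\pi_{D_0}^*\Big(\sum c_i\Phi_i+\sC\Big).
\]
\end{proposition}

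\begin{proof}
For $A\in\cS$, consider the tree of curves $p$-power isogenous to $A$. It has a centre, which is a vertex without canonical subgroup or an edge that is canonical in both directions. Elsewhere the canonical isogeny points towards the centre.

Call a finite subtree a \emph{cut} if the following hold: each vertex is a leaf or has all its $p+1$ neighbours in the subtree; and each leaf is at even distance from $A$ and is attached by its canonical isogeny. Let $\Phi(A)$ be the sum, over the cyclic isogenies $\pi$ of degree $p^{2j}$, $j\geq0$, from $A$ to a vertex of the cut, of
\[
\chi(p)^{-j}\pi^*G\ \text{ at interior vertices},\qquad\chi(p)^{-j}\pi^*\Gamma\ \text{ at leaves}.
\]
The relation $\Gamma=G+\chi(p)^{-1}\su^2\Gamma$ shows that the sum is unchanged when a leaf is extended by two generations. Any two cuts have a common extension, so $\Phi$ is well defined. Two vertices at even distance have the same cuts, so $\pi^*\Phi=\chi(p)\Phi$ for all $\pi$ of degree $p^2$.

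On a closed subdisc, a ball of large even radius is a cut for every $A$. There $\Phi$ is a finite sum of traces along finite \'etale maps. It is analytic apart from one term $c_i\mathsf e_i\log(T-T(A'))$ for each point $A'$ with the same period as $x_i$. The period map is \'etale, so $\sum c_i\Phi_i$ has exactly the same singularities. By \eqref{descent}, the difference $\sC=\Phi-\sum c_i\Phi_i$ lies in $\cP$.

If $A$ has no canonical subgroup, then $A$ and its neighbours form a cut for $A/D_0$. Computing $\Phi(A/D_0)$ with this cut gives the formula.
\end{proof}

Put $\mu(\Omega_1)=(\sum_D\pi_D^*\int\Omega_1)\{y\}$. The curves $y_j/D$ have $v=1/(p+1)$. So $\mu$ is continuous on $S^0(\rho_1)$ for any $\rho_1>1/(p+1)$, and it extends to $S(\rho_1)$. By Lemma \ref{kernel},
\begin{equation}\label{radius}
\cK:=\cK(\mu,\Omega')\in S(\rho)\qquad\text{for all }\rho<\frac{p-1}{p+1}.
\end{equation}
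As $p\geq3$, this range contains values $\rho>1/(p+1)$.

Write $\check b$ for the dual of an isogeny $b$. For a function $\Phi$ of the periods, put
\[
\theta_m(\Phi)=p^{-r}\sum_jc'_j\sum_{\bar A}\frac1{\#\operatorname{Aut}\bar A}\sum_{\substack{b\in\Hom(\bar y_j,\bar A)\\\deg b=pm}}(\Phi\circ\check b^*)\{y_j\}.
\]
Here $\bar A$ runs over the supersingular points, and $b$ respects the level structures. By Eichler's theory, $\theta_\sC=\sum_{m\geq0}\theta_m(\sC)q^m$ is a classical form on $\Gamma_1(N)\cap\Gamma_0(p)$ whose Hecke eigensystems occur in $\cP$. Proposition \ref{trace} gives
\begin{equation}\label{coef}
a_m(\cK-\theta_\sC)=\theta_m\Big(\sum c_i\Phi_i\Big)\qquad\text{for }p\nmid m.
\end{equation}

\subsection{The residue against $f$}

\begin{proposition}\label{resf}
Let $\chi=\chi_f^{-1}$. There is $c\in L^\times$, independent of $x$ and $y$, such that
\[
\Res\big(VF\cdot(\cK-\theta_\sC)\big)=c\,F\{x\}F^*\{y\}.
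\]
\end{proposition}

\begin{proof}
Put $\nu(\Omega_1)=\Res(F\Omega_1)$, so that $\Res(VF\cdot\Omega_1)=\nu(U\Omega_1)$. Since $f$ is new, the transpose of $T_m$ acts on $F$ by $\bar a_m$ for all $m$ prime to $p$. Hence $\nu\circ T_m=\bar a_m\nu$. The eigensystem of $f^*$ does not occur in $\cP$, so $\nu(U\theta_\sC)=0$.

On overconvergent cusp forms we have $\Res(F^{[p]}\Omega_1)=0$. This means that $\nu$ is killed by $U^2-\bar a_pU+\chi(p)p^{k-1}$. Put $\mathsf t=p^{-r}\bar a_p$, $\nu_0=\nu(\Omega')$ and $\nu_1=\nu(\su\Omega')$. The recursion gives
\[
\nu(\Omega)=(1+p)\nu_0-\chi(p)^{-1}\mathsf t\,\nu_1,\qquad
\cK(\nu\circ U,\Omega')=p^r(\nu_1f^*-\nu_0\,\pi_C^*f^*).
\]
The canonical isogeny of $y_j/D$ is the dual of $\pi_D$, so
\[
\mu(f^*)=\mathsf t\,F^*\{y\},\qquad\mu(\pi_C^*f^*)=(p+1)\chi(p)F^*\{y\}.
\]
The symmetry in Lemma \ref{kernel} now yields
\[
\nu(U\cK)=p^r\big(\mathsf t\,\nu_1-(p+1)\chi(p)\nu_0\big)F^*\{y\}=-p^r\chi(p)\,\nu(\Omega)\,F^*\{y\}.
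\]
Finally, $\nu(\Omega)$ is the normalised sum of the residues of $F\Omega$ at the $x_i$. Since $\partial_s^{2r+1}(s^r\log s)=(-1)^rr!^2s^{-r-1}$, it is a non-zero rational multiple of $F\{x\}$.
\end{proof}

\subsection{Comparison with theta series}\label{s53}
Fix a curve $A_0$ with multiplication by $\cO_K$ and good reduction over $\Q_p^{\rm ur}$, with eigenbasis $\omega_0,\eta_0$. Write $B=\operatorname{End}^0(\bar A_0)=K\oplus Kj$, with $j$ antilinear and $v_p(\N j)=1$.

Fix a primitive $N$-th root of unity. A CM point is then described by a \emph{marking}: a lattice $\mathfrak L$ in the rational prime-to-$p$ Tate module of $A_0$, and a point $P\in N^{-1}\mathfrak L/\mathfrak L$ of order $N$. The group $\K^\times$ acts on markings, and it acts on CM points through the compact group $\mathcal Z=\K^\times/\cO_{K,(p)}^\times$. Take
\begin{equation}\label{xy}
x=\int_{\mathcal Z}\psi_1^{-1}(s_1)\,[s_1x_0]\,ds_1,\qquad y=\int_{\mathcal Z}\psi_2'(s_2)\,[s_2y_0]\,ds_2,
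\end{equation}
where $x_0,y_0$ are $L$-linear combinations of markings. We continue to assume that $x$ reduces to zero.

A marking gives a quasi-isogeny to $A_0$. At the point $s_1x_0$ we take the pull-back of $\omega_0$, rescaled by a constant of logarithm $-\Log s_1$. The resulting $\Phi_i$ depends only on the class of $s_1$ in $\mathcal Z$. For $\sigma x$ we use the conjugate differentials and $\sigma\Log$. The symbol $(1-\sigma)$ will denote an object attached to $(x,y)$ minus the one attached to $(\sigma x,\sigma y)$.

For two markings, let $\varphi$ be the characteristic function of
\[
\big\{(b,u)\in B_\A\times\A^\times:\ b\mathfrak L_y\subset\mathfrak L_x,\ \ bP_y=P_x,\ \ u\in(\operatorname{vol}\mathfrak L_x/\operatorname{vol}\mathfrak L_y)\hat\Z^\times\big\}.
\]
Extend $\varphi$ bilinearly to $(x_0,y_0)$. For $n_1,n_2\in\A^\times$, put
\begin{equation}\label{orb}
O_\varphi(n_1,n_2)=\int\psi_h(z_1)\,\psi_g(z_2)\,\varphi(z_1+z_2j,\;pn_1/\N z_1)\,dz,
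\end{equation}
the integral being over the $z_1,z_2\in\K^\times$ with $\N z_1/\N(z_2j)=n_1/n_2$. Define $O_\varphi+\varepsilon O'_\varphi$ in the same way with $\tilde\psi_g$.

Write $\varphi$ as a sum of products, and integrate first over pairs with given norms. This shows that
\[
O_\varphi+\varepsilon O_\varphi'=\sum_iW_i\otimes(W_{\phi_i}+\varepsilon W'_{\phi_i}),
\]
a finite sum in which $W_i$ is the Kirillov function of some $\breve h_i\in\Pi_h$. Let $\sa_i$ be attached to $\phi_i$ by Proposition \ref{P2}, and put
\[
\Xi=\sum_i\breve g_{\sa_i}\otimes\breve h_i\in\Pi_g\otimes\Pi_h.
\]
The function $O_\varphi$ is $L$-valued and invariant under the diagonal action of $\hat\Z^\times$, so $\Xi$ is $L$-rational. On its support $\chi_K(n_1n_2)=\chi_K(\N j)=-1$, because $\chi_K$ is taken away from $p$ and $v_p(\N j)=1$. Therefore
\begin{equation}\label{odd}
(\iota\otimes\iota)\,\Xi=-\Xi.
\end{equation}

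\begin{proposition}\label{seesaw}
There is $c\in L^\times$ such that, for every $F_1\in\cD_{-2r}$,
\[
\Res\big(VF_1\cdot(1-\sigma)(\cK-\theta_\sC)\big)=c\,t^{-1}\sum_i\Res\big(VF_1\cdot[V\breve h_i,\sa_i]\big).
\]
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{depl}
(1-\sigma)(\cK-\theta_\sC)^{[p]}=c\,t^{-1}\sum_i[V\breve h_i,\sa_i^{[p]}].
\end{equation}
Indeed, by \eqref{RC} the section $\zeta=(1-\sigma)(\cK-\theta_\sC)-ct^{-1}\sum[V\breve h_i,\sa_i]$ then has $\zeta^{[p]}=0$. By \eqref{radius} it satisfies the hypothesis of Lemma \ref{glue}. So $\Res(VF_1\cdot\zeta)=\Res(F_1\cdot U\zeta)=0$.

Consider the term of \eqref{coef} given by an isogeny $b$ from the reduction of $y_1=s_2y_0$ to that of $x_1=s_1x_0$. Write $b=\alpha+\beta j$ in $B$, and let $pn_1$ and $pn_2$ be the degrees of its two summands, so that $n_1+n_2=m$. As $p\nmid m$, the element $\beta$ is a $p$-unit and $p$ divides $\alpha$. Write
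\[
b^*\omega_{x_1}=m_{11}\omega_{y_1}+m_{12}\eta_{y_1},\qquad b^*\eta_{x_1}=m_{21}\omega_{y_1}+m_{22}\eta_{y_1}.
\]
Then $m_{11}m_{22}=pn_1$ and $m_{12}m_{21}=-pn_2$. The term is $p^{-r}$ times the coefficient of $s^r$ in
\[
(m_{11}s-m_{12})^r(m_{22}-m_{21}s)^r\log(m_{11}s-m_{12}).
\]
Expanding the logarithm, it equals
\[
P(n_1,n_2)\log m_{12}+Q(n_1,n_2),\qquad P(n_1,n_2)=\sum_l(-1)^l\tbinom rl^2n_1^{r-l}n_2^l,
\]
where $Q$ is a polynomial over $\Q$. The part $Q$ is killed by $1-\sigma$.

Moreover, $\log m_{12}$ equals $\log\beta-\Log s_1$ plus a quantity that depends only on $y_1$. Any such quantity contributes zero to the sum, because $x$ reduces to zero. So we may replace $(1-\sigma)\log m_{12}$ by $\kappa(\beta\bar s_2/s_1)$. The $m$-th coefficient on the left of \eqref{depl} becomes
\begin{equation}\label{unfold}
\iint_{\mathcal Z^2}\psi_1^{-1}(s_1)\psi_2'(s_2)\sum_{(b,u)}\varphi\big(s_1^{-1}bs_2,\;u\N(s_1/s_2)\big)\,P(n_1,n_2)\,\kappa(\beta\bar s_2/s_1)\,ds_1\,ds_2 .
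\end{equation}
Here $u$ runs over the positive $p$-units of $\Q$, and $b$ over the elements of $B$ with $u\N b=pm$. Also $pn_1=u\N\alpha$ and $pn_2=u\N(\beta j)$.

We have $s_1^{-1}bs_2=z_1+z_2j$, with $z_1=\alpha s_2/s_1$ and $z_2=\beta\bar s_2/s_1$. If $\alpha\neq0$, then
\[
\psi_1^{-1}(s_1)\psi_2'(s_2)=\psi_h(p\cO_K)\;a_{p^{v_p(n_1)-1}}(h)\;\psi_h(z_1)\psi_g(z_2).
\]
By Hilbert's Theorem 90, the pairs $(b,u)$ with given $(n_1,n_2)$ form a single orbit of $(\cO_{K,(p)}^\times)^2$, with the diagonal $\Z_{(p)}^\times$ as stabiliser. Suppose $v_p(n_1)$ is odd and $v_p(n_2)=0$. By the Hasse norm theorem, this orbit exists as soon as the domain of \eqref{orb} is non-empty. Unfolding \eqref{unfold}, the part with $n_1\neq0$ is thus a fixed element of $L^\times$ times
\[
\sum_{\substack{n_1+n_2=m\\v_p(n_2)=0}}P(n_1,n_2)\;a_{p^{v_p(n_1)-1}}(h)\;O'_\varphi(n_1,n_2).
\]
By Proposition \ref{P2}, this is the corresponding part of the $m$-th coefficient of $t^{-1}\sum[V\breve h_i,\sa_i^{[p]}]$. That holds on every component, since $O'_\varphi$ is invariant under $\hat\Z^\times$.

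The terms with $n_1=0$ agree as well. Indeed, fix $n_2$ and omit the factor $P$. On both sides the generating series in $n_1$ is then a classical form of weight one, and such a form is determined by its non-constant terms. This proves \eqref{depl}.
\end{proof}

\section{The Stark unit and the proof of the main result}\label{s6}

It remains to determine $t$. We do so in \S\ref{s61} by applying Proposition \ref{seesaw} with $F_1=1$, and we conclude in \S\ref{s62}.

\subsection{A limit formula}\label{s61}
Let $N=1$ and $k=2$, and let $\delta$ be the discriminant form of weight $12$. Here $G=2\sum c_i\log(j-j(x_i))$, where $j$ now denotes the modular invariant, and $\sC$ is a function on the supersingular points. Let $\cC(x)$ be its average for the weights $1/\#\operatorname{Aut}\bar A$, whose sum is $(p-1)/24$. These definitions make sense for arbitrary unramified points $x_i$ equipped with differentials $\omega_i$, provided that $x$ has degree zero on each disc.

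\begin{lemma}\label{limit}
If the $x_i$ are CM points, then $\cC(x)=\frac2{p-1}\sum c_i\log\delta(x_i,\omega_i)$.
\end{lemma}

\begin{proof}
Let $\cC'(x)$ be the difference of the two sides. Multiplying $\omega_i$ by $c$ changes each side by $-\frac{24}{p-1}c_i\log c$. So $\cC'$ does not depend on the differentials.

The construction of $\sC$ also applies on $X_0(2)$, and it commutes with the traces along the two projections $\mathrm{pr}_1,\mathrm{pr}_2$ to $X(1)$. Adding $1$ to $G$ adds $1/(1-p^2)$ to $\Gamma$, and hence $1/(1-p)$ to $\sC$.

Let $J=\delta(\tau)/\delta(2\tau)$, which has a simple pole at $\infty$ and a simple zero at $0$. Let $x$ be a divisor on $X_0(2)$ of degree zero on each disc, and take $G=2\sum c_i\log(J-J(x_i))$. Then $G(\infty)=0$ and $G(0)=2\sum c_i\log J(x_i)$. The traces of $G$ along $\mathrm{pr}_1$ and $\mathrm{pr}_2$ take the values $2G(0)$ and $G(0)$ at the cusp, and the two associated functions $\sC$ have the same average. Thus
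\[
\cC(\mathrm{pr}_1x)+\frac{2G(0)}{1-p}=\cC(\mathrm{pr}_2x)+\frac{G(0)}{1-p},
\]
with the differentials transported by the $2$-isogenies. This says that $\cC'(\mathrm{pr}_1x)=\cC'(\mathrm{pr}_2x)$.

Now fix a disc and a CM point $x_1$ in it. The maximal order of $B_p$ acts on the disc through its units; let $B_p^1$ be the group of norm one elements. We have just shown that $\cC'(bx_2-bx_3)=\cC'(x_2-x_3)$ whenever $b\in B^1_p$ is a composite of $2$-isogenies and their inverses. Such $b$ are dense in $B_p^1$ by strong approximation. The function $\cC'$ is continuous in the points, by Lemma \ref{inv} and Proposition \ref{trace}. Hence $b\mapsto\cC'(bx_1-x_1)$ is a continuous homomorphism $B_p^1\to\C_p$. It vanishes, since the Lie algebra of $B_p^1$ is perfect.

Finally, all CM points of the disc are related by prime-to-$p$ isogenies, and $x_1$ is fixed by $\cO_{K_p}^\times$. So they all lie in $B_p^1x_1$.
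\end{proof}

\begin{proposition}\label{unit}
We have $t^{-1}\sim\log u_{g_\alpha}$.
\end{proposition}

\begin{proof}
Apply \S\ref{s53} with $N=1$, $k=2$ and $\psi_g'^{-1}$ in place of $\psi_h$. Then $h$ becomes $g^*$, while $\psi_1=\psi$ and $\psi_2'=1$. Let $y_0$ be any marking, so that $y$ has non-zero degree.

Let $c_\psi$ be the conductor of $\psi$, and let $\mathfrak L$ be the order of that conductor. Choose a polynomial $T_0$ over $\Z$ in the good Hecke operators that kills $S_2(\Gamma_0(p))$ but not the Eisenstein eigensystem. Take $x_0=T_0\mathfrak L$. As $\psi\ne1$, the divisor $x$ has degree zero, so it reduces to zero. The sum in Lemma \ref{limit} is a non-zero rational multiple of
\[
\sum_{s\in\operatorname{Pic}(\cO_{c_\psi})}\psi^{-1}(s)\Big(\log\frac{\delta(s\mathfrak L)}{\delta(\mathfrak L)}+12\Log s\Big).
\]
Here we used that the product of $\delta$ over the sublattices of index $\ell$ is a constant times $\delta^{\ell+1}$.

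The quotient $\delta(s\mathfrak L)/\delta(\mathfrak L)$ generates the ideal $s^{-12}$. So the displayed sum is the logarithm of an elliptic unit in the eigenspace of $\psi$ or of $\psi'$. That unit is non-zero by Kronecker's limit formula. Hence $(1-\sigma)\cC(x)\sim\log u_{g_\alpha}$.

Take $F_1=1$ in Proposition \ref{seesaw}. We have $\Res\cK=0$ because $\cK$ is cuspidal. By the residue theorem, $\Res\theta_\sC$ is a non-zero rational multiple of the constant term of $\theta_\sC$, and so of $\cC(x)$. On the other side, Proposition \ref{P1}(1) gives $\Res(V\breve h_i\cdot\sa_i)=\gamma^{-1}\langle\breve g_{\sa_i},\breve h_i\rangle$. Therefore
\[
\log u_{g_\alpha}\sim t^{-1}\sum_i\langle\breve g_{\sa_i},\breve h_i\rangle.
\]
The last sum lies in $L$ because $\Xi$ is $L$-rational. It is non-zero because the left side is.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s62}
Return to the level and weight of $f$. Let $x,y$ be any divisors of the form \eqref{xy}. Choose a polynomial $T_0$ over $\Z$ in the good Hecke operators which, together with its transpose, kills $\cP$, and which does not kill $f$. Replace $x_0$ by $T_0x_0$. Then $x$ reduces to zero, while $F\{x\}$ and $F\{\sigma x\}$ are multiplied by the same element of $L^\times$.

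By \eqref{parity} and \eqref{odd}, $I_+(f\otimes\Xi)=I_-(f\otimes\Xi)$. Propositions \ref{P3}, \ref{resf}, \ref{seesaw} and \ref{unit} then give
\begin{equation}\label{almost}
I_+(f\otimes\Xi)\sim\frac{F\{x\}F^*\{y\}-F\{\sigma x\}F^*\{\sigma y\}}{\log u_{g_\alpha}}.
\end{equation}

\subsubsection{The numerator}
Let $w_N$ be the Atkin--Lehner involution attached to our root of unity. Its conjugate under $\zeta\mapsto\zeta^n$ is $\langle n\rangle^{-1}w_N$. Consequently $w_N^*f\sim\mathfrak g(\chi_f)f^*$, and $\sigma w_N=\langle p\rangle^{-1}w_N\sigma$.

By the theory of complex multiplication, the Frobenius at a good prime $\mathfrak q$ of $K$ acts on CM points as $\langle\N\mathfrak q\rangle^{-1}\varpi_{\mathfrak q}^{-1}$. Since $\psi_i(\mathfrak q\bar{\mathfrak q})=\chi_f(\N\mathfrak q)^{-1}$, the group $G_K$ acts on $x$ by $\psi_1'$ and on $w_Ny$ by $\psi_2'$. So $\Delta_1=\sigma\Delta_x$ and $\Delta_2=\sigma\Delta_{w_Ny}$ are Heegner cycles of characters $\psi_1$ and $\psi_2$. Every such pair arises in this way, up to the operator $T_0$.

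The element $\sigma^2$ acts on both cycles by $\chi_f(p)^{-1}$, so $\Reg(\Delta_1,\Delta_2)\sim\Reg(\Delta_x,\Delta_{w_Ny})$. With \eqref{AJ}, formula \eqref{almost} becomes
\begin{equation}\label{final}
I_+(f\otimes\Xi)\sim\frac{\Reg(\Delta_1,\Delta_2)}{\mathfrak g(\chi_f)\log u_{g_\alpha}}.
\end{equation}

\subsubsection{Arbitrary test vectors}
By Prasad \cite{Pr}, the space of invariant trilinear forms on $\Pi_f\times\Pi_g\times\Pi_h$ has dimension at most one. We claim that it contains a form $\lambda_0$ with $\lambda_0(f\otimes\Xi)\neq0$, for a suitable choice of $x_0$ and $y_0$.

Consider the Weil representation on $C_c^\infty(B_\A\times\A^\times)$. As in \eqref{Kir}, the map $\varphi\mapsto O_\varphi$ identifies its coinvariants under $(\K^\times)^2$, for the character in \eqref{xy}, with a direct summand of $\Pi_g\otimes\Pi_h$. This summand is a common eigenspace of the local involutions $\iota_\ell\otimes\iota_\ell$ at the non-split primes.

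Shimizu's lift \cite[\S2.2]{YZZ} is an equivariant map from the Weil representation to $\Pi_{f^*}\otimes\Pi_f\otimes\Pi_{f^*}$, whose Kirillov function is given by Hecke operators. It sends the function $\varphi$ of two markings to a non-zero multiple of $f^*\otimes f_{x_0}\otimes f^*_{y_0}$. Here $f_{x_0}$ and $f^*_{y_0}$ are the translates of the new vectors determined by the markings. These translates span $\Pi_f$ and $\Pi_{f^*}$.

By Assumption \ref{ass}(3) and the theorem of Tunnell and Saito, $\Pi_f$ and $\Pi_{f^*}$ have non-zero $\K^\times$-equivariant functionals for the two characters. Apply them to the last two factors of Shimizu's lift, and pair the first factor with $\Pi_f$. We obtain an invariant form on the tensor product of $\Pi_f$ with the direct summand above, and we extend it by zero. It is non-zero on $f\otimes\Xi$ for some markings. The operator $T_0$ only multiplies this value by its eigenvalue on $f$. The claim follows.

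By uniqueness, we may scale $\lambda_0$ to be defined over $L$, and $I_+$ is a multiple of $\lambda_0$. Since $\lambda_0(f\otimes\Xi)\in L^\times$, formula \eqref{final} gives the formula of the theorem, with $\lambda\sim\lambda_0$. Applying \eqref{final} to any other pair of Heegner cycles gives the second assertion.

\subsubsection{Classical test vectors}
Suppose $\gcd(N,N_g,N_h)=1$. At each prime $\ell$, one of the three local representations is then an unramified principal series $\operatorname{Ind}(\mu_1,\mu_2)$. The local trilinear form is the Rankin--Selberg integral of a section of this representation against Whittaker functions of the other two.

Let $\ell^n$ be the largest of the three conductors. Take the new vectors $W_2,W_3$ of the other two representations, and the $K_0(\ell^n)$-invariant section supported on the product of the Borel subgroup with $K_0(\ell^n)$. The integral is a non-zero multiple of
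\[
\int W_2(a)W_3(-a)\,\mu_1(a)\,|a|^{-1/2}\,d^\times a.
\]
This converges because the representations are tempered. It is a quotient of finite non-zero Euler factors, so it does not vanish. The proof of Theorem \ref{main} is complete.\qed

\end{document}
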